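\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\obj}{\mathcal{OBJ}}
\newcommand{\objq}{\mathcal{OBJ}2}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\mL}{\mathbf{L}}
\newcommand{\eps}{\epsilon}

\title{Runtime Guarantees for Grouped Least Squares\\ from One Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chin, M\k{a}dry, Miller and Peng showed that a sum of $k$ Euclidean norms can be
minimized to relative error $\eps$ by solving $\tilde O(k^{1/3}\eps^{-8/3})$
linear systems. Their proof, and the later simplification by Ene and Vladu,
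sort the iterations by width and count the two kinds separately.

We give a proof in which one potential function drops by a fixed amount in
every iteration. It applies to the original algorithm with the original
parameters, needs no bounds on the size of the input, and has no additive error.
We then show that the argument is shorter still if each weight is just a running
maximum of scaled residuals. That variant also has a better dependence on $\eps$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A standard way to recover a signal from noisy measurements is to minimize an
objective that charges for both misfit and roughness. Total variation denoising
\cite{ROF92} and the LASSO \cite{Tib96} are the best known examples. Chin,
M\k{a}dry, Miller and Peng \cite{CMMP13} observed that many such objectives, along
with undirected shortest paths and minimum cuts, reduce to minimizing a sum of $k$
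Euclidean norms. They called this the grouped least squares problem. Their main
result \cite[Theorem 5.1]{CMMP13} is that a reweighting algorithm finds a
$(1+10\eps)$-approximate solution after $\tilde O(k^{1/3}\eps^{-8/3})$ quadratic
minimizations.

The exponent $1/3$ comes from the width reduction method of Christiano et
al.~\cite{CKMST11}. Call an iteration wide if some weight grows by a large
factor, and narrow otherwise. Narrow iterations are handled by a multiplicative
weights analysis, and a second argument shows that wide ones are rare. The
simplest treatment we know of, due to Ene and Vladu \cite{EV19}, uses a cleaner
algorithm but keeps this division.

We show that the division is unnecessary. Each iteration makes two kinds of
progress: the weights grow on the groups used by an optimum, and the quadratic
minimum falls. We bound both in every iteration and add them using the inequality
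of arithmetic and geometric means (AM--GM). No iteration is discarded, no
iterates are averaged, and no dual solution is constructed.

The theorem of \cite{CMMP13} is a statement about a particular algorithm, and it
is also a bound on the number of solves that the problem requires. We give a
complete proof of each reading, and either proof can be read without the other.
Theorem~\ref{thm:main} concerns the original algorithm and contains the original
statement. Theorem~\ref{thm:max} concerns a stripped down version of the
Ene--Vladu algorithm, and gives the shorter route to the bound on solves.

Section~\ref{sec:background} sets up the problem, and
Section~\ref{sec:previous} describes earlier analyses and what we take from them.
The algorithms, potential functions and theorems are in Section~\ref{sec:algo}.
The proofs are in Appendices~\ref{app:quad}, \ref{app:mw} and~\ref{app:max}, and
rely on no outside results.

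\section{Background and Formulations}
\label{sec:background}

For a symmetric positive semidefinite (PSD) matrix $\mL$, write
$\|\vx\|_{\mL}=\sqrt{\vx^T\mL\vx}$. All logarithms are natural.

\begin{definition}[\cite{CMMP13}]
An instance of the \textbf{grouped least squares problem} consists of
$n\times n$ PSD matrices $\mL_1,\dots,\mL_k$ and vectors
$\vs_1,\dots,\vs_k\in\mathbb{R}^n$. The goal is to minimize
\[
\obj(\vx)=\sum_{i=1}^k\|\vx-\vs_i\|_{\mL_i}.
\]
\end{definition}

The minimum is attained, since $\obj$ is invariant under the common kernel of the
$\mL_i$ and tends to infinity on its orthogonal complement. We fix a minimizer
$\bar\vx$ and let $\opt=\obj(\bar\vx)$.

\subsection{Quadratic Minimization}

For positive weights $\vw=(w_1,\dots,w_k)$, define
\[
\objq(\vx,\vw)=\sum_i\frac{\|\vx-\vs_i\|_{\mL_i}^2}{w_i},\qquad
E(\vw)=\min_{\vx}\objq(\vx,\vw),\qquad
\mu(\vw)=\sum_i w_i .
\]
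We call $E(\vw)$ the \emph{energy}. The minimizers of $\objq(\cdot,\vw)$ are the
solutions of the linear system
\begin{equation}
\sum_i\frac1{w_i}\,\mL_i(\vx-\vs_i)=\mathbf 0 .
\label{eq:normal}
\end{equation}
As in \cite{CMMP13}, a routine \textsc{Solve}$(\vw)$ returns an exact solution
of this system, and we count calls to it.

If $\opt=0$, then every energy is $0$ and the first call returns an optimum. Both
algorithms below stop at that point. So we assume $\opt>0$, and define a
probability distribution on the groups by
\[
q_i=\|\bar\vx-\vs_i\|_{\mL_i}/\opt .
\]
It appears only in the analysis. We need three standard facts, proved in
Appendix~\ref{app:quad}.

\begin{lemma}
\label{lem:quad}
Let $\vx=\textsc{Solve}(\vw)$, $r_i=\|\vx-\vs_i\|_{\mL_i}$, $E=E(\vw)$ and
$\mu=\mu(\vw)$. Then:
\begin{enumerate}
\item\label{q:cs} $\opt\le\obj(\vx)\le\sqrt{\mu E}$. In particular $E>0$.
\item\label{q:opt} $\sum_i q_i\,r_i/w_i\ge E/\opt$.
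\item\label{q:init} If all weights equal $1$, then $E\le\opt^2$.
\end{enumerate}
\end{lemma}

\section{Previous Algorithmic Results}
\label{sec:previous}

\subsection{Multiplicative Weights with Width Reduction}

The analysis in \cite{CMMP13} extends the minimum cut analysis of
\cite{CKMST11}. On narrow iterations it compares $\log\mu$ with
$\sum_i q_i\log w_i$, a potential that goes back to Freund and Schapire
\cite{FS99}. It bounds the number of wide iterations using the energy, a lower
bound on the weights, and polynomial bounds on the input. The same quantities and
the same lower bound on the weights appear in Appendix~\ref{app:mw}, as does
Lemma~\ref{lem:quad} in substance. What changes is that they are combined in one
inequality that holds at every width. Later uses of width reduction, such as
\cite{AKPS22}, also have two kinds of steps.

\subsection{Iteratively Reweighted Least Squares}

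Ene and Vladu \cite{EV19} treat $\ell_1$ regression, where each group is a single
coordinate, and note that groups are a direct extension. Given a target value
$M$, they solve the approximate decision problem in
$O(k^{1/3}\eps^{-2/3}\log(1/\eps)+\eps^{-2}\log k)$ iterations. Their update is
designed so that $M^2/E$ grows at least as fast as $\mu$. To bound the number of
iterations, they set a width threshold and average the dual vectors of the
iterations below it. They show that this average becomes a certificate of
infeasibility unless the weights grow quickly. A threshold and an average also
appear in the $\ell_p$ algorithms of Ene, Nguyen and Vladu \cite{ENV25}.

Our second algorithm is a modification of the one in \cite{EV19}. The scaling of
the residuals, the comparison of $M^2/E$ with $\mu$, and the way we bound the
change in $1/E$ are all theirs. Our contribution is to notice that a smaller
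update leaves a surplus in this comparison, and that the surplus pays for the
whole run.

\subsection{Combined Potentials}

Potentials built from cost and relative entropy are familiar from the Physarum
dynamics \cite{SV16}. The closest to our first potential is that of Bonifaci
\cite{Bon16}, who adds a relative entropy to the logarithm of the approximation
ratio. His analysis is in continuous time, where width plays no role. The
principle that descent progress can offset the error of a mirror descent step
within one iteration is the linear coupling of Allen-Zhu and Orecchia \cite{AO17}.

\section{Solving Grouped Least Squares with One Potential}
\label{sec:algo}

\subsection{The Multiplicative Weights Algorithm}

Algorithm~\ref{alg:mw} is the algorithm of \cite{CMMP13}, with the iteration
count $N$ made an input and the case $\opt=0$ made explicit.

\begin{algorithm}[ht]
\textsc{ApproxGroupedLeastSquares}

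\underline{Input:} An instance, error bound $\eps$, width parameter $\rho$,
iteration count $N$.

\underline{Output:} An approximate minimizer of $\obj$.
\begin{algorithmic}[1]
\STATE $w_i\leftarrow1$ for all $i$
\FOR{$t=1,\dots,N$}
\STATE $\vx^{(t)}\leftarrow\textsc{Solve}(\vw)$, \quad
       $r_i\leftarrow\|\vx^{(t)}-\vs_i\|_{\mL_i}$ for all $i$
\STATE $\mu\leftarrow\mu(\vw)$, \quad $\lambda\leftarrow\sqrt{\mu E(\vw)}$; \quad
       if $\lambda=0$, return $\vx^{(t)}$
\STATE $w_i\leftarrow w_i+\left(\dfrac{\eps}{\rho}\dfrac{r_i}{\lambda}
       +\dfrac{2\eps^2}{k\rho}\right)\mu$ for all $i$
\ENDFOR
\RETURN the $\vx^{(t)}$ with the smallest value of $\obj$
\end{algorithmic}
\caption{The algorithm of Chin, M\k{a}dry, Miller and Peng}
\label{alg:mw}
\end{algorithm}

We analyze it with the potential
\begin{equation}
\Phi(\vw)=\sum_i q_i\log\frac{\mu(\vw)}{w_i}
+\eps\log\frac{\mu(\vw)E(\vw)}{\opt^2}.
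\label{eq:phi}
\end{equation}
Both terms are nonnegative, and their sum starts at no more than $(1+\eps)\log k$.
Let $U$ be the largest relative increase that a residual causes in its weight.
The progress in the first term is discounted by a factor $1+U$. The progress in
the second has the same discount but is proportional to $U^3$, which makes up for
the loss at every value of $U$. Appendix~\ref{app:mw} turns this into the
following theorem.

\begin{theorem}
\label{thm:main}
Let $0<\eps\le1/4$, $\rho\ge(k/\eps)^{1/3}$ and
$N>\frac13\rho\,\eps^{-2}\log k$. On every instance,
\textsc{ApproxGroupedLeastSquares} returns a vector $\vx$ with
$\obj(\vx)\le(1+10\eps)\opt$.
\end{theorem}

Theorem 5.1 of \cite{CMMP13} takes $\rho=2k^{1/3}\eps^{-2/3}$ and assumes that all
parameters lie between $n^{-d}$ and $n^d$. It concludes that
$\obj(\vx)\le\max\{(1+10\eps)\opt,\,n^{-d}\}$. The iteration count there is
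$10\rho\eps^{-2}\log n$ in the pseudocode and $10d\rho\eps^{-2}\log n$ in the
proof, which assumes $\eps<0.01$ and bounds $\log k$ by $\log n$. These choices
satisfy our hypotheses, the first count whenever $k<n^{30}$ and the second
whenever $k<n^{30d}$. So Theorem~\ref{thm:main} contains that theorem, without the
bounds on the entries and spectra and without the $n^{-d}$ term. Choosing
$\rho=(k/\eps)^{1/3}$ also lowers the number of solves to
$O(k^{1/3}\eps^{-7/3}\log k)$ for $k\ge2$.

\subsection{The Running Maximum Algorithm}

If we may choose the update rule, then the step size and the additive term can
both be dropped. Algorithm~\ref{alg:max} takes a target value $M$ and raises each
weight to its scaled residual.

\begin{algorithm}[ht]
\textsc{RunningMax}

\underline{Input:} An instance, target value $M>0$, iteration count $N$.

\underline{Output:} A vector $\vx$ with $\obj(\vx)\le M$, or \textsc{fail}.
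\begin{algorithmic}[1]
\STATE $w_i\leftarrow1$ for all $i$
\FOR{$t=1,\dots,N$}
\STATE $\vx\leftarrow\textsc{Solve}(\vw)$, \quad $E\leftarrow E(\vw)$; \quad
       if $\obj(\vx)\le M$, return $\vx$
\STATE $w_i\leftarrow\max\left\{w_i,\ M\|\vx-\vs_i\|_{\mL_i}/E\right\}$ for all $i$
\ENDFOR
\RETURN \textsc{fail}
\end{algorithmic}
\caption{Reweighting by running maxima}
\label{alg:max}
\end{algorithm}

Let $g_i=M\|\vx-\vs_i\|_{\mL_i}/(w_iE)$. Ene and Vladu multiply $w_i$ by $g_i^2$
when $g_i$ passes a threshold, and this keeps $\mu-M^2/E$ from increasing. We
multiply by $\max\{1,g_i\}$, which makes $\mu-M^2/E$ fall by a sum of squares. The
potential is
\begin{equation}
\Psi(\vw)=\frac1k\left(\mu(\vw)-\frac{M^2}{E(\vw)}\right)
+2\sum_i\frac{q_i}{\sqrt{w_i}} .
\label{eq:psi}
\end{equation}
It starts below $3$ and is positive until the algorithm succeeds. We show in
Appendix~\ref{app:max} that each update lowers it by at least
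$\frac32k^{-1/3}\eps^{4/3}$.

\begin{theorem}
\label{thm:max}
Let $0<\eps\le1/4$, $M\ge(1+\eps)\opt$ and $N\ge1+2k^{1/3}\eps^{-4/3}$. Then
\textsc{RunningMax} returns a vector $\vx$ with $\obj(\vx)\le M$.
\end{theorem}

As in \cite{EV19,ENV25}, the target is found by bisection.

\begin{corollary}
\label{cor:search}
For $0<\eps\le1/4$, a vector $\vx$ with $\obj(\vx)\le(1+\eps)^2\opt$ can be found
with one solve and $O(\log(2+\eps^{-1}\log k))$ calls to \textsc{RunningMax}, each
with $N=\lceil1+2k^{1/3}\eps^{-4/3}\rceil$.
\end{corollary}

This is already within the bound of \cite{CMMP13}. The shorter analysis also
costs nothing in comparison with \cite{EV19}. The same inequalities give the
following count, which improves both terms of their bound when $1/k\le\eps$. It is
not needed for any of the results above.

\begin{corollary}
\label{cor:sharp}
Theorem~\ref{thm:max} also holds for
$N\ge1+3k^{1/3}\eps^{-2/3}+8\eps^{-1}\log(k/\eps)$.
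\end{corollary}

\section{Remarks}

The proofs use the instance only through Lemma~\ref{lem:quad} and the definition
of the energy as a minimum. They therefore apply unchanged to objectives
$\sum_i\|\mathbf A_i\vx-\mathbf b_i\|_2$. Like \cite{CMMP13}, we have assumed exact
solves. We have not considered the separate interior point algorithm of that paper.

Algorithm~\ref{alg:mw} needs no target value, while Algorithm~\ref{alg:max} needs
no step size and is faster. It would be interesting to find a single update rule
with both advantages and an equally short analysis.

\appendix

\section{Proofs about Quadratic Minimization}
\label{app:quad}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Part~\ref{q:cs} is the Cauchy--Schwarz inequality
$(\sum_ir_i)^2\le(\sum_iw_i)(\sum_ir_i^2/w_i)$.
For Part~\ref{q:opt}, multiply \eqref{eq:normal} by $(\bar\vx-\vx)^T$ and apply
Cauchy--Schwarz in each group:
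\[
E=\sum_i\frac{(\vx-\vs_i)^T\mL_i(\vx-\vs_i)}{w_i}
=\sum_i\frac{(\bar\vx-\vs_i)^T\mL_i(\vx-\vs_i)}{w_i}
\le\opt\sum_i\frac{q_ir_i}{w_i}.
\]
For Part~\ref{q:init}, $E\le\objq(\bar\vx,\mathbf 1)=\opt^2\sum_iq_i^2\le\opt^2$.
\end{proof}

In the next two appendices we look at one iteration, which solves with weights
$\vw$ and updates them to $\vw'$. We write $\vx,r_i,\mu,E$ as in
Lemma~\ref{lem:quad}, and $\mu'=\mu(\vw')$, $E'=E(\vw')$. Since $\vx$ is a
candidate in the minimization defining $E'$,
\begin{equation}
E'\le\sum_i r_i^2/w_i' .
\label{eq:reuse}
\end{equation}

\section{Analysis of the Multiplicative Weights Algorithm}
\label{app:mw}

Let $\eta=\eps/\rho$, so that the hypothesis on $\rho$ reads $k\eta^3\le\eps^4$.
The update is
\[
w_i'=(1+u_i)\,w_i+\frac{2\eps\eta\mu}{k},
\qquad\text{where } u_i=\frac{\eta\mu r_i}{\lambda w_i}.
\]
Let $U=\max_iu_i$.

\begin{lemma}
\label{lem:mw}
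In every iteration:
\begin{enumerate}
\item\label{m:sum} $\mu'-\mu\le(1+2\eps)\eta\mu$, and $w_i\ge\eps\mu/k$ for all $i$.
\item\label{m:log}
$\displaystyle\sum_iq_i\log\frac{w_i'}{w_i}\ge\frac{\eta}{1+U}\cdot\frac{\lambda}{\opt}$.
\item\label{m:energy}
$\displaystyle\eps\log\frac{E}{E'}\ge\frac{\eta}{1+U}\cdot\frac{U^3}{\eps^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Part~\ref{m:sum}]
Sum the update over $i$ and use $\sum_ir_i\le\lambda$, which is
Lemma~\ref{lem:quad}, Part~\ref{q:cs}. This gives
$\mu'-\mu\le(1+2\eps)\eta\mu\le2\eta\mu$. So each weight receives at least an
$\eps/k$ share of every increase in $\mu$, and it starts with a $1/k$ share.
\end{proof}

\begin{proof}[Proof of Part~\ref{m:log}]
We have $\log(w_i'/w_i)\ge\log(1+u_i)\ge u_i/(1+U)$. By Lemma~\ref{lem:quad},
Part~\ref{q:opt},
\[
\sum_iq_iu_i\ge\frac{\eta\mu E}{\lambda\,\opt}=\frac{\eta\lambda}{\opt}.\qedhere
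\]
\end{proof}

\begin{proof}[Proof of Part~\ref{m:energy}]
Choose $j$ with $u_j=U$. By $\lambda^2=\mu E$ and Part~\ref{m:sum}, the share of
group $j$ in the energy is
\[
\frac{r_j^2}{w_jE}=\frac{U^2}{\eta^2}\cdot\frac{w_j}{\mu}
\ge\frac{\eps U^2}{k\eta^2}\ge\frac{\eta U^2}{\eps^3}.
\]
No weight decreases and $w_j'\ge(1+U)w_j$, so \eqref{eq:reuse} gives
\[
\log\frac E{E'}\ge1-\frac{E'}E\ge\frac{r_j^2}{w_jE}\cdot\frac U{1+U}
\ge\frac{\eta U^3}{\eps^3(1+U)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:quad}, the potential \eqref{eq:phi} is always nonnegative and is
initially at most $(1+\eps)\log k$. By Lemma~\ref{lem:mw},
\begin{align*}
\Phi(\vw)-\Phi(\vw')
&=\sum_iq_i\log\frac{w_i'}{w_i}+\eps\log\frac E{E'}-(1+\eps)\log\frac{\mu'}{\mu}\\
&\ge\eta\cdot\frac{\lambda/\opt+U^3/\eps^2}{1+U}-(1+\eps)(1+2\eps)\eta .
\end{align*}
Suppose that all $N$ iterates have $\obj(\vx)>(1+10\eps)\opt$. Then
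$\lambda/\opt>1+10\eps$ in every iteration. AM--GM gives
$U^3/\eps^2+\eps+\eps\ge3U$, and hence
\[
\lambda/\opt+U^3/\eps^2\ge1+8\eps+3U\ge(1+8\eps)(1+U).
\]
So every iteration lowers $\Phi$ by at least $(5\eps-2\eps^2)\eta\ge4\eps^2/\rho$.
It follows that $N\le\frac{1+\eps}{4}\rho\eps^{-2}\log k\le\frac13\rho\eps^{-2}\log k$,
a contradiction.
\end{proof}

\section{Analysis of the Running Maximum Algorithm}
\label{app:max}

Write the update as $w_i'=(1+h_i)w_i$, so that $1+h_i=\max\{1,\,Mr_i/(w_iE)\}$.
Define
\[
D=\sum_iw_ih_i^2,\qquad
B=\sum_iq_i\left(\frac1{\sqrt{w_i}}-\frac1{\sqrt{w_i'}}\right).
\]
Both are nonnegative.

\begin{lemma}
\label{lem:max}
If $M\ge(1+\eps)\opt$, then in every update:
\begin{enumerate}
\item\label{x:move} $\sum_iq_ih_i\ge\eps$.
\item\label{x:gap} $\mu'-M^2/E'\le\mu-M^2/E-D$.
\item\label{x:root} $\sum_iq_i\,h_i^2/(1+h_i)\le2\sqrt D\,B$.
\end{enumerate}
\end{lemma}

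\begin{proof}[Proof of Part~\ref{x:move}]
By Lemma~\ref{lem:quad}, Part~\ref{q:opt}, $\sum_iq_i(1+h_i)\ge M/\opt\ge1+\eps$.
\end{proof}

\begin{proof}[Proof of Part~\ref{x:gap}]
We have $E'\le E$ by \eqref{eq:reuse}, and $Mr_i/E=w_i'$ whenever $w_i'\ne w_i$.
Using \eqref{eq:reuse} once more,
\[
\frac{M^2}{E'}-\frac{M^2}{E}\ge\frac{M^2}{E^2}(E-E')
\ge\sum_i(w_i')^2\left(\frac1{w_i}-\frac1{w_i'}\right)
=\sum_iw_ih_i(1+h_i)=\mu'-\mu+D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Part~\ref{x:root}]
Use $h_i\le\sqrt{D/w_i}$ and $1-z^2\le2(1-z)$ to get
\[
\frac{h_i^2}{1+h_i}\le\sqrt{\frac D{w_i}}\left(1-\frac{w_i}{w_i'}\right)
\le2\sqrt D\left(\frac1{\sqrt{w_i}}-\frac1{\sqrt{w_i'}}\right),
\]
and average with respect to $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The function $h^2/(1+h)$ is convex and increasing for $h\ge0$. So
Parts~\ref{x:move} and~\ref{x:root} and Jensen's inequality give
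$2\sqrt D\,B\ge\eps^2/(1+\eps)$, and thus $DB^2\ge\eps^4/8$. By Part~\ref{x:gap}
and AM--GM, the potential \eqref{eq:psi} satisfies
\begin{equation}
\Psi(\vw)-\Psi(\vw')\ge\frac Dk+B+B\ge3\left(\frac{DB^2}{k}\right)^{1/3}
\ge\frac32\,k^{-1/3}\eps^{4/3}.
\label{eq:drop}
\end{equation}
Initially $\Psi<3$. Whenever $\obj(\vx)>M$, Lemma~\ref{lem:quad}, Part~\ref{q:cs}
gives $\mu-M^2/E>0$, so $\Psi>0$. If all $N$ iterates miss the target, then the
first $N-1$ updates lower $\Psi$ by less than $3$ in total. Hence
$N-1<2k^{1/3}\eps^{-4/3}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:search}]
Let $V=\obj(\textsc{Solve}(\mathbf 1))$. By Lemma~\ref{lem:quad},
$\opt\le V\le\sqrt k\,\opt$. Consider the targets $M_j=V/(1+\eps)^j$ for
$0\le j\le J=\lfloor\eps^{-1}\log k\rfloor+1$. \textsc{RunningMax} succeeds on
$M_0$ in its first iteration. It fails on $M_J$, because
$(1+\eps)^J\ge e^{\eps J/2}>\sqrt k$ gives $M_J<\opt$. Bisection therefore finds
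an index $j$ such that it succeeds on $M_j$ and fails on $M_{j+1}$. By
Theorem~\ref{thm:max}, $M_{j+1}<(1+\eps)\opt$. So the vector returned for $M_j$
has objective less than $(1+\eps)^2\opt$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Suppose that all $N$ iterates miss the target, and consider the first $T=N-1$
updates. We have just seen that $T<2k^{1/3}\eps^{-4/3}$. The quantity $\mu-M^2/E$
starts below $k$ and stays positive, so by Part~\ref{x:gap} each of these updates
has $D\le k$. Thus
$\sqrt{w_i'}\le\sqrt{w_i}\,(1+h_i/2)\le\sqrt{w_i}+\sqrt k/2$, and throughout
\[
\sqrt{w_i}\le1+T\sqrt k/2\le(k/\eps)^2 .
\]
Let $A=\sum_iq_i\log(w_i'/w_i)\ge0$. The values of $A$ sum to at most
$4\log(k/\eps)$, so at most $8\eps^{-1}\log(k/\eps)$ updates have $A\ge\eps/2$.
Since
\[
h_i=\frac{h_i}{1+h_i}+\frac{h_i^2}{1+h_i}\le\log(1+h_i)+\frac{h_i^2}{1+h_i},
\]
Parts~\ref{x:move} and~\ref{x:root} give $\eps\le A+2\sqrt D\,B$. Every other
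update therefore has $DB^2\ge\eps^2/16$. By the first two inequalities in
\eqref{eq:drop}, there are fewer than $(16k/\eps^2)^{1/3}$ of these. So
$T<3k^{1/3}\eps^{-2/3}+8\eps^{-1}\log(k/\eps)$, a contradiction.
\end{proof}

\end{document}
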